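\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{coroll}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\curl}{{\rm curl}\,}
\renewcommand{\div}{{\rm div}\,}
\def\d{\partial}
\allowdisplaybreaks

\title{\textbf{\textsc{Instantaneous dissipation and a free boundary problem in the fast rotation limit of non-homogeneous fluids}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
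\maketitle

\subsubsection*{Abstract}
{\small We study the fast rotation limit of the two-dimensional density-dependent incompressible Navier-Stokes equations, at fixed viscosity, near a non-constant density. In this system the coefficient of the Coriolis force is variable and moves with the fluid. For prescribed variable coefficients the limit is known to be a linear parabolic equation, and formal expansions predict the same here.

We prove that this prediction is false. We construct well-prepared data, with densities $O(\veps^\infty)$-close to an arbitrary smooth profile, for which every closed current having the denser fluid on its left is stopped in a time tending to zero. The prediction also fails for data independent of the Rossby number $\veps$. For a class of currents with the opposite orientation, we justify it. Finally, for parallel flows we obtain a one-phase Stefan problem as a global in time limit.}

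\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 35R35, 76E07, 76U05 (secondary).}

\paragraph*{Keywords:}{\small rotating fluids; variable density; singular perturbation problem; low Rossby number; instability; Stefan problem.}

\section{Introduction}

This paper is about the fast rotation limit of a viscous fluid when the coefficient of the Coriolis force depends on the position and is itself an unknown.

Let $\rho>0$ be the density, $u\in\R^2$ the velocity and $\Pi$ the pressure of an incompressible fluid. We consider the system
\begin{equation}\label{eq:NSC}
\begin{cases}
\d_t\rho+\div(\rho u)=0\,,\qquad \div u=0\,,\\[1ex]
\d_t(\rho u)+\div(\rho u\otimes u)+\dfrac1\veps\nabla\Pi+\dfrac1\veps\,\rho\,u^\perp-\nu\Delta u=0\,.
\end{cases}
\end{equation}
The viscosity $\nu>0$ is fixed, the Rossby number $\veps$ tends to $0$, and the initial density is close to a non-constant profile $\rho_0(x)$.

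With a constant Coriolis coefficient, fast rotation leads to non-linear two-dimensional equations (see \cite{CDGG}). A variable coefficient forces the limit flow to follow its level curves, and this has a strong effect. Gallagher and Saint-Raymond \cite{GSR} proved by compensated compactness that, for homogeneous fluids, the convective term disappears and the limit is a \emph{linear parabolic equation}. The same conclusion was reached by Feireisl, Gallagher, G\'erard-Varet and Novotn\'y \cite{FGGN} for compressible fluids with a non-constant density profile, and by Fanelli \cite{F} for capillary fluids with variable rotation axis. In all these works the variable coefficient is either prescribed, or kept within $O(\veps)$ of a prescribed one by the energy.

The energy of \eqref{eq:NSC} gives no such control, and the limit has remained undetermined. Fanelli and Gallagher \cite{FG} considered initial densities $\rho_0+O(\veps)$. They proved that $(\rho_\veps-\rho_0)/\veps$ has a weak limit $\sigma$ in a Sobolev space of negative index, and that, for some distribution $\Gamma$,
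\begin{equation}\label{eq:FG}
\d_t\bigl(\curl(\rho_0u)-\sigma\bigr)-\nu\Delta\curl u+\curl(\rho_0\nabla\Gamma)=0\,.
\end{equation}
They found no second relation between $u$ and $\sigma$, and could close the system only by assuming additional uniform bounds. The same obstruction is met in \cite{CF} and is pointed out in \cite{S}. A formal expansion in $\veps$ does close the system: it gives once more a linear parabolic equation, namely \eqref{eq:L} below.

\medbreak
We show that this equation is in general not the limit. What matters is the direction in which the fluid runs along the level curves of $\rho_0$.
\begin{itemize}
\item Currents with the denser fluid on their left can be stopped completely, in a time of about $\veps^{1/3}$, by density perturbations smaller than any power of $\veps$ (Theorem \ref{t:adjust}). No symmetry is assumed. The limit may be the state of rest, although the data converge in $C^\infty$ to a non-trivial flow.
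\item The linear equation fails also for some data which do not depend on $\veps$ (Theorem \ref{t:fixed}).
\item For a class of currents with the denser fluid on their right, it is correct (Theorem \ref{t:stable}).
\item For parallel flows containing both orientations, suitable small perturbations lead to a one-phase Stefan problem (Theorem \ref{t:stefan}).
\end{itemize}
In particular, no equation can determine the limit from the limit of the data.

The mechanism is as follows. The Coriolis force of a current acts on density fluctuations as a gravity of size $1/\veps$, directed to the right of the current. If the denser fluid is on the left, an instability of Rayleigh-Taylor type develops. Its wavelength is $\veps^{1/3}$, a scale known from rotating convection \cite{Busse}. An exact identity shows that density fluctuations of size $\sqrt\veps$ already carry an amount of momentum of order one. Since $\sqrt\veps\ll\veps^{1/3}$, they exhaust the current while they are still weakly non-linear, so we can follow the instability up to its saturation.

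Several tools come from earlier work. Combining approximate solutions of high order with an exponentially growing error estimate is Grenier's method \cite{Gre}. Our error estimate uses the combination of vorticity and density introduced in \cite{FG}. The identity just mentioned is a pseudomomentum balance, in the spirit of Shepherd's saturation bounds \cite{Sh}. The stable case uses an energy-Casimir functional as in Arnold \cite{A}, and we write the Stefan problem in a time-integrated form going back to Duvaut \cite{Du}.

\medbreak
The results are stated in Section \ref{s:results}. Section \ref{s:bounds} contains the a priori estimates and the stable case. In Section \ref{s:singular} we construct the unstable solutions, and in Section \ref{s:stefan} we derive the Stefan problem. An auxiliary system is solved in the Appendix.

\paragraph{Notations.}
We set $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\d_2,\d_1)$, $\curl v=\nabla^\perp\cdot v$ and $D_t=\d_t+u\cdot\nabla$. For $a\in\R$, $a^\pm=\max(\pm a,0)$. The $L^2$ norm in space is $\|\cdot\|$, and $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|$. Matrices carry the Frobenius norm.

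\section{Basic definitions and results}\label{s:results}

\subsection{General setting}

Let $\Omega=\R^2$ or $\Omega=\T^2=(\R/2\pi\mathbb Z)^2$. We always assume
$$
\rho_0\in C^2_b(\Omega)\,,\qquad \inf\rho_0>0\,,\qquad \rho_0-\rho_\infty\in H^2(\Omega)\quad\mbox{for some constant }\rho_\infty\,.
$$
The initial densities satisfy $0<\rho_-\le\rho_{0,\veps}\le\rho_+$, with constants independent of $\veps$, and $\rho_{0,\veps}-\rho_0\in L^2$. The initial velocities $u_{0,\veps}$ are divergence-free and bounded in $L^2$.

\begin{defin}
A \emph{weak solution} is a pair $(\rho,u)$ with $\rho_-\le\rho\le\rho_+$, $\rho\in C(\R_+;L^1_{loc})$, $u\in L^\infty(\R_+;L^2)$ and $\nabla u\in L^2(\R_+;L^2)$, which solves \eqref{eq:NSC} with the given data in the sense of distributions and satisfies, for almost every $t$,
\begin{equation}\label{eq:energy}
\frac12\|\sqrt{\rho}\,u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le\frac12\|\sqrt{\rho_{0,\veps}}\,u_{0,\veps}\|^2\,.
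\end{equation}
\end{defin}

Weak solutions exist for all such data: see \cite[Chapter 2]{Lions} and \cite[Section 2]{FG}.

\subsection{Geostrophic fields and the linear equation}

A field $u\in L^2$ is \emph{geostrophic}, and we write $u\in\G$, if $\div u=0$ and $\rho_0u^\perp$ is a gradient. Such a field satisfies $u\cdot\nabla\rho_0=0$. Insert $\rho=\rho_0+\veps\sigma+\dots$ and $u+\veps u_1+\dots$ in \eqref{eq:NSC}. At leading order $u\in\G$. Test the next order against $\psi\in\G$. The term $\rho_0u_1^\perp$ drops out, and so do $\sigma u^\perp$ and the convective term when $\nabla\rho_0\neq0$ almost everywhere, because $u$ and $\psi$ are then parallel. What remains is
\begin{equation}\label{eq:L}
u(t)\in\G\,,\qquad \int\rho_0\,u(t)\cdot\psi+\nu\int_0^t\!\!\int\nabla u:\nabla\psi=\int\rho_0\,u_0\cdot\psi\qquad\forall\,\psi\in\G\cap H^1\,.
\end{equation}

Suppose now that $\rho_0$ is smooth, and let $X=\nabla^\perp\rho_0\cdot\nabla$. A function $g$ is \emph{zonal} if $Xg=0$. Let $\mc A$ be the union of the closed contractible level curves of $\rho_0$ on which $\nabla\rho_0\neq0$. This is an open set, and its components are annuli parametrized by $\rho_0$ and an angle.

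Let $\G_{\mc A}$ be the space of fields $g\nabla^\perp\rho_0\in L^2$ with $g$ zonal in $\mc A$ and zero outside. Those with $g\in C_c^\infty(\mc A)$ are dense in it. Since a contractible simple curve separates $\Omega$, the field $\rho_0g\nabla\rho_0$ is a gradient, so $\G_{\mc A}\subset\G$. On $\R^2$, Sard's theorem and the coarea formula show that $\mc A$ contains almost every point where $\nabla\rho_0\neq0$. Hence
$$
\G_{\mc A}=\G\qquad\mbox{if }\ \Omega=\R^2\ \mbox{ and }\ \nabla\rho_0\neq0\ \mbox{ almost everywhere.}
$$
On $\T^2$, the set $\mc A$ is non-empty for every Morse function $\rho_0$. The current $g\nabla^\perp\rho_0$ has the denser fluid on its left where $g<0$.

\subsection{The singular perturbation problem}

Our main result is the following.

\begin{thm}\label{t:adjust}
Let $\rho_0$ be smooth, let $u_0=g_0\nabla^\perp\rho_0\in\G_{\mc A}$, and set $u_0^+=g_0^+\nabla^\perp\rho_0$. There are smooth data $(\rho_{0,\veps},u_{0,\veps})$ with
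$$
\|\rho_{0,\veps}-\rho_0\|_{H^j}=O(\veps^j)\quad\mbox{for every }j\,,\qquad u_{0,\veps}\to u_0\quad\mbox{in }L^2\,,
$$
and times $0<t_\veps\le\veps^{1/3}|\log\veps|^2$, such that all corresponding weak solutions satisfy, as $\veps\to0$:
\begin{itemize}
\item[(a)] $\|u_\veps-u_0^+\|_{L^\infty(t_\veps,2t_\veps;L^2)}\to0$;
\item[(b)] $\displaystyle\nu\int_0^{t_\veps}\|\nabla u_\veps\|^2\,dt\to\frac12\int\rho_0|u_0-u_0^+|^2$;
\item[(c)] $\limsup\|\sqrt{\rho_\veps}\,u_\veps\|_{L^\infty(t_\veps,\infty;L^2)}\le\|\sqrt{\rho_0}\,u_0^+\|$.
\end{itemize}
If $g_0\in C_c^\infty(\mc A)$, one can require in addition that $\|u_{0,\veps}-u_0\|_{H^j}=O(\veps)$ for every $j$.
\end{thm}

\begin{coroll}\label{c:main}
For these data, if $u_0^+\neq u_0$, no weak limit point of $(u_\veps)$ solves \eqref{eq:L}. If $g_0\le0$, then $u_\veps\to0$ in $L^\infty(t,\infty;L^2)$ for every $t>0$.
\end{coroll}

For radial $\rho_0$ and $g_0$ on $\R^2$, the unperturbed datum has a solution independent of $\veps$, given by $\rho=\rho_0$ and $\rho_0\d_tu=\nu\Delta u$. It solves \eqref{eq:L}. So two families of data for which $u_{0,\veps}$ and $(\rho_{0,\veps}-\rho_0)/\veps$ have the same limits in $C^\infty$ can produce different limit flows.

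The failure of \eqref{eq:L} does not require the data to depend on $\veps$.

\begin{thm}\label{t:fixed}
On $\T^2$ there are a positive Morse function $\rho_0\in C^2$, a field $u_0\in\G\cap C^1$, a constant $c_*>0$ and a sequence $\veps_j\to0$ such that all weak solutions with the fixed datum $(\rho_0,u_0)$ satisfy
\begin{equation}\label{eq:loss}
\nu\int_0^{1/j}\|\nabla u_{\veps_j}\|^2\,dt\ge c_*\,.
\end{equation}
No weak limit point of $(u_{\veps_j})$ solves \eqref{eq:L}.
\end{thm}

The proof gives a residual set of such densities in a ball of $C^2$ perturbations supported in an annulus. We turn to the opposite orientation.

\begin{thm}\label{t:stable}
Let $V\in L^\infty(0,T;H^1\cap W^{1,\infty})$ solve \eqref{eq:L}. Assume that $V=G(t,\rho_0)\nabla^\perp\rho_0$, where $G$ and $\d_tG$ are bounded and continuous on $[0,T]\times\R$ and $\inf G>0$. If $u_{0,\veps}\to V(0)$ in $L^2$ and $\|\rho_{0,\veps}-\rho_0\|=o(\sqrt\veps)$, then all weak solutions satisfy
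$$
u_\veps\to V\quad\mbox{in }L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\,,\qquad \|\rho_\veps-\rho_0\|_{L^\infty(0,T;L^2)}=o(\sqrt\veps)\,.
$$
\end{thm}

Finally we consider parallel flows on $\T^2$, writing $y=x_2$ and $I=\,]0,\pi[$. Assume that
\begin{equation}\label{eq:parallel}
\rho_0=\rho_0(y)\mbox{ is smooth and even},\quad \rho_0'>0\mbox{ on }I,\quad u_0=(U_0(y),0)\mbox{ is smooth and odd}.
\end{equation}
The unstable orientation is now $U_0>0$ on $I$. The limit will be the one-phase Stefan problem
\begin{equation}\label{eq:stefan}
\d_t\mathfrak h=\nu\,\d_y^2U\,,\qquad \rho_0U=\min(\mathfrak h,0)\,,\qquad U_{|\d I}=0\,,\qquad \mathfrak h_{|t=0}=\rho_0U_0\,.
\end{equation}
Here $-U$ plays the role of the temperature and $\rho_0U_0^+$ that of the latent heat. By a solution we mean a function $U\le0$ in $L^2(0,T;H^1_0(I))$ such that, with $w=\int_0^tU$,
\begin{equation}\label{eq:VI}
\int_0^T\!\!\int_I\Bigl(\rho_0(U-U_0)(V-U)+\nu\,\d_yw\,\d_y(V-U)\Bigr)\ge0
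\end{equation}
for all $T>0$ and all $V\le0$ in $L^2(0,T;H^1_0(I))$. This is the weak form of the conditions $n\ge0$ and $nU=0$ for $n=\mathfrak h-\rho_0U$.

\begin{thm}\label{t:stefan}
Assume \eqref{eq:parallel}. Problem \eqref{eq:stefan} has a unique solution $U$, which we extend as an odd function. There are integers $k_\veps\to\infty$, with $\Lambda_\veps:=1/(\veps k_\veps^2)\to\infty$, such that the following holds. Let
\begin{equation}\label{eq:seed}
\rho_{0,\veps}=\rho_0+\frac{2\sqrt\veps}{\Lambda_\veps}\cos(k_\veps x_1)\,,\qquad u_{0,\veps}=u_0\,,
\end{equation}
and let $(\rho_\veps,u_\veps)$ be weak solutions with the symmetries of these data: they are $2\pi/k_\veps$-periodic in $x_1$, and under $x\mapsto-x$ the density is even and the velocity is odd. Then $u_\veps\to(U,0)$ in $L^2(0,T;L^2)$ for every $T$.
\end{thm}

Symmetric weak solutions exist, since the usual construction can be performed in the symmetric class. The perturbation in \eqref{eq:seed} is $o(\sqrt\veps)$ in $L^\infty$, $o(\veps)$ in $H^{-1}$ and $o(1)$ in $C^1$. It has the size allowed in Theorem \ref{t:stable}, but it is larger than those of Theorem \ref{t:adjust} and of \cite{FG}.

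\begin{rem}
Here is a case where the hypotheses of Theorem \ref{t:stable} can be read on the data. In \eqref{eq:parallel}, suppose that $\rho_0''\neq0$ on $\d I$ and that $U_0\le-c\rho_0'$ on $I$ for some $c>0$. Let $\rho_0\d_tU=\nu\d_y^2U$. Smooth odd functions are $O(\rho_0')$ on $I$. Hence $|U|+|\d_tU|+|\rho_0'''|\le C\rho_0'$, and the maximum principle gives $U\le-ce^{-Ct}\rho_0'$. So Theorem \ref{t:stable} applies to $V=(U,0)$ for every $T$.
\end{rem}

\section{A priori estimates}\label{s:bounds}

\subsection{Energy estimates}

We use two standard facts on weak solutions. Let $V$ be a divergence-free field in $L^\infty_t(H^1\cap W^{1,\infty})$ with $\d_tV\in L^2_tL^2$, and set $v=u-V$. Test the momentum equation with $V$ and the mass equation with $|V|^2/2$, and combine with \eqref{eq:energy}. This gives
\begin{equation}\label{eq:rel}
\frac12\frac{d}{dt}\|\sqrt\rho\,v\|^2+\nu\|\nabla v\|^2\le-\int\Bigl(\rho\bigl(D_tV+\veps^{-1}V^\perp\bigr)\cdot v+\nu\nabla V:\nabla v\Bigr)\,.
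\end{equation}
Here and below, differential inequalities for weak solutions are meant after integration from $0$ to almost any time. Secondly, since $u\in L^2_tH^1$ and $\rho$ is bounded, the chain rule holds for $D_t$ applied to functions of $\rho$ and of Lipschitz quantities \cite{DL}.

The next statement holds also for ill-prepared data.

\begin{prop}\label{p:sqrt}
Every weak solution satisfies
\begin{equation}\label{eq:pseudo}
\frac{d}{dt}\left(\frac{\|\rho-\rho_0\|^2}{2\veps}-\int\rho u\cdot\nabla^\perp\rho_0\right)=\int(\nu\nabla u-\rho u\otimes u):\nabla\nabla^\perp\rho_0\,.
\end{equation}
In particular, $\|\rho(t)-\rho_0\|^2\le\|\rho_{0,\veps}-\rho_0\|^2+C\veps(1+t)$.
\end{prop}

\begin{proof}
We have $D_t(\rho-\rho_0)=-u\cdot\nabla\rho_0$ and $\int\rho_0u\cdot\nabla\rho_0=0$. Thus $\frac12\frac{d}{dt}\|\rho-\rho_0\|^2=-\int\rho u^\perp\cdot\nabla^\perp\rho_0$. Now test the momentum equation with $\nabla^\perp\rho_0$. The bound follows from \eqref{eq:energy}.
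\end{proof}

By \eqref{eq:pseudo}, the solutions of Theorem \ref{t:adjust} satisfy $\|\rho_\veps-\rho_0\|^2/(2\veps)\to\int\rho_0g_0^-|\nabla\rho_0|^2$ on $[t_\veps,2t_\veps]$. So the rate $\sqrt\veps$ is optimal.

\subsection{The stable case}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Set $s=\rho-\rho_0$, $v=u-V$ and $H=\int_{\rho_0}^{\rho}(\rho-c)\,G(t,c)\,dc$. Then $H$ is comparable to $s^2$, and
$$
D_tH=\int_{\rho_0}^\rho(\rho-c)\,\d_tG\,dc-s\,G(t,\rho_0)\,u\cdot\nabla\rho_0\le CH+s\,V^\perp\cdot v\,.
$$
Since $\rho_0V^\perp$ is a gradient, the singular term in \eqref{eq:rel} equals $-\veps^{-1}\int sV^\perp\cdot v$. It therefore cancels in the balance of $\mc E=\frac12\|\sqrt\rho\,v\|^2+\veps^{-1}\int H$, and we get
\begin{gather*}
\mc E(t)+\nu\int_0^t\|\nabla v\|^2\le\mc E(0)+C\int_0^t\mc E-\mc R_\veps(t)\,,\\
\mc R_\veps(t)=\int_0^t\!\!\int\Bigl(\rho_0(\d_tV+V\cdot\nabla V)\cdot v+\nu\nabla V:\nabla v\Bigr)\,.
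\end{gather*}
Let $\psi$ be a weak limit point of $v$ in $L^2(0,T;H^1)$. Multiplying the momentum equation by $\veps$ and using Proposition \ref{p:sqrt}, we see that $\psi$ takes values in $\G$. So $\psi$ is parallel to $V$ where $V\neq0$, and
$$
\int\rho_0(V\cdot\nabla V)\cdot\psi=\frac12\int\rho_0\psi\cdot\nabla|V|^2=0\,.
$$
Together with \eqref{eq:L}, this shows that $\mc R_\veps(t)\to0$. The convergence is uniform in $t$ by equicontinuity. Since $\mc E(0)\to0$, Gronwall's lemma concludes.
\end{proof}

\subsection{Stability on the time scale $\veps^{1/3}$}

From now on we write
$$
h=\veps^{1/3}\,,\qquad \tau=t/h\,,\qquad \ell=\log(1/h)\,.
$$
An \emph{approximate solution of order $N\geq4$} is a family of smooth pairs $(\rho^a,u^a)$, defined for $0\le t\le t_*\le1$, with the following properties: $\div u^a=0$; $\rho^a-\rho_0$ and $u^a$ are supported in a fixed compact set; $|\rho^a-\rho_0|\le h$; $u^a$ is uniformly bounded; and, for a suitable pressure, the mass and momentum equations of \eqref{eq:NSC} hold with right-hand sides $f_1$ and $f_2$ such that $\|f_1\|+\|f_2\|\le h^N$. It then satisfies
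\begin{equation}\label{eq:energy-a}
\frac12\frac{d}{dt}\|\sqrt{\rho^a}\,u^a\|^2+\nu\|\nabla u^a\|^2=O(h^N)\,.
\end{equation}

A direct energy estimate lets errors grow at the rate $h^{-3/2}$. The next proposition gives the correct rate $h^{-1}$. The explicit constant is needed only for Theorem \ref{t:fixed}.

\begin{prop}\label{p:stab}
Fix $\gamma\ge1$, $\lambda>\gamma^2$ and $C_0>0$. Let $(\rho^a,u^a)$ be an approximate solution of order $N$. Assume that, for some field $\bar u$ and some function $B(\tau)\le C_0$,
\begin{gather}
|\bar u|\le\gamma\,,\qquad|\nabla\rho_0|\le\nu\gamma\,,\qquad |u^a-\bar u|+|\nabla\rho^a-\nabla\rho_0|\le h^{1/2}B\,,\label{eq:hyp1}\\
|\nabla\bar u|\le h^{-1/4}\,,\qquad|\nabla u^a|\le h^{-3/4}\,,\qquad|\d_tu^a|\le h^{-2}\,.\label{eq:hyp2}
\end{gather}
Let $(\rho,u)$ be a weak solution, and suppose that $r=\rho-\rho^a$ and $v=u-u^a$ satisfy $\|r(0)\|\le h^N$ and $\|v(0)\|\le1$. Then, for small $h$ and almost every $t\le t_*$,
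$$
\|v(t)\|^2+\int_0^t\|\nabla v\|^2\le C\bigl(\|v(0)\|+h^{N-3}\bigr)^2\exp\Bigl(2\lambda\tau+C\int_0^\tau B\Bigr)\,,
$$
where $C$ does not depend on $h$ or $N$.
\end{prop}

\begin{proof}
By \eqref{eq:energy} and \eqref{eq:energy-a}, $\|v\|$ and $\int_0^{t_*}\|\nabla v\|^2dt$ are bounded. Set
$$
\mathbf m=\rho v+ru^a\,,\qquad \Sigma=\nu\nabla v-\rho u\otimes u+\rho^au^a\otimes u^a\,,\qquad d=\|v(0)\|+h^{N-3}\,,
$$
and introduce the rescaled quantities
\begin{gather*}
R=h^{-3/2}\|r\|\,,\quad P=h^{-5/2}\|r\|_{H^{-1}}\,,\quad Y=h^{-1/2}\int_0^t\|\Sigma\|\,,\quad Z=h^{1/2}\nu\|\nabla v\|\,,\\
E=3\nu\|\sqrt\rho\,v\|^2+R^2+2Y^2+d^2\,.
\end{gather*}
A prime denotes $d/d\tau$.

\emph{Step 1: the density error in $H^{-1}$.} The differences satisfy
$$
\d_tr+\div\mathbf m=-f_1\,,\qquad \d_t\mathbf m+h^{-3}\mathbf m^\perp+\nabla p=\div\Sigma-f_2\,.
$$
Take the curl of the second equation and eliminate $\curl\mathbf m^\perp=\div\mathbf m$ by the first. After integration in time,
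$$
h^{-3}r=\zeta-\curl\div\int_0^t\Sigma\,,\qquad \zeta=h^{-3}r(0)+\curl\bigl(\mathbf m-\mathbf m(0)\bigr)+\int_0^t(\curl f_2-h^{-3}f_1)\,.
$$
We have $\|\zeta\|_{H^{-1}}\le CE^{1/2}$. Taking the $H^{-1}$ scalar product with $r$ gives
$$
h^{-3}\|r\|_{H^{-1}}^2\le CE^{1/2}\|r\|_{H^{-1}}+\|r\|\int_0^t\|\Sigma\|\,.
$$
This reads $P^2\le Ch^{1/2}E^{1/2}P+RY$, and therefore
\begin{equation}\label{eq:P}
P\le\sqrt{RY}+Ch^{1/2}E^{1/2}\,.
\end{equation}

\emph{Step 2: three differential inequalities.} From $\|v\|_{L^4}^2\le C\|v\|\,\|v\|_{H^1}$ we get
$$
Y'=h^{1/2}\|\Sigma\|\le Z+C(Z+h^{1/2})E^{1/2}\,.
$$
For $V=u^a$, the right-hand side of \eqref{eq:rel} equals
$$
-\int\Bigl(\rho\,v\cdot\nabla u^a+r\,(\d_tu^a+u^a\cdot\nabla u^a)+h^{-3}r\,(u^a)^\perp+f_2-f_1u^a\Bigr)\cdot v\,.
$$
In the singular term we split $u^a=\bar u+(u^a-\bar u)$. By \eqref{eq:hyp1} and \eqref{eq:hyp2},
$$
\nu h^{-2}\Bigl|\int r\,(u^a)^\perp\cdot v\Bigr|\le\nu h^{1/2}P\,\|\bar u^\perp\cdot v\|_{H^1}+\nu BR\|v\|\le\gamma PZ+C(B+h^{1/4})E\,.
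$$
The other terms, multiplied by $h$, are at most $Ch^{1/4}E$. Hence
$$
\frac\nu2\bigl(\|\sqrt\rho\,v\|^2\bigr)'+Z^2\le\gamma PZ+C(B+h^{1/4})E\,.
$$
Finally $D_tr=-v\cdot\nabla\rho^a-f_1$. Splitting $\nabla\rho^a$ around $\nabla\rho_0$ in the same way, we find
$$
\frac12(R^2)'=-h^{-2}\int r\,(v\cdot\nabla\rho^a+f_1)\le\gamma PZ+C(B+h^{1/4})E\,.
$$

\emph{Step 3: conclusion.} Summing up and using \eqref{eq:P},
$$
\frac12E'+3Z^2\le4\gamma\sqrt{RY}\,Z+2YZ+Ch^{1/2}ZE^{1/2}+C(B+Z+h^{1/4})E\,.
$$
Since $\gamma\ge1$, for $0<\eta<1$ we have
$$
4\gamma\sqrt{RY}\,Z+2YZ\le3(1-\eta)Z^2+\frac{2\gamma^2RY+Y^2}{1-\eta}\le3(1-\eta)Z^2+\frac{\gamma^2}{1-\eta}\,E\,.
$$
Also $CZ\le\eta+C_\eta Z^2$. Choosing first $\eta$ and then $h$ small, we obtain
$$
\frac12E'+2\eta Z^2\le(\lambda+CB+C_\eta Z^2)E\,.
$$
As $\int Z^2d\tau=\nu^2\int\|\nabla v\|^2dt$ is bounded, Gronwall's lemma gives the result.
\end{proof}

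\section{The singular perturbation problem}\label{s:singular}

In Subsections \ref{ss:op}--\ref{ss:corr}, $\rho_0$ is smooth and $g_0\in C_c^\infty(\mc A)$ is zonal. We fix a finite union $\mc K\subset\mc A$ of closed annuli bounded by level curves, containing ${\rm supp}\,g_0$ in its interior. We also fix a smooth zonal function $0\le\chi\le1$, supported in $\mc K$ and equal to $1$ on ${\rm supp}\,g_0$.

\subsection{Study of the singular perturbation operator}\label{ss:op}

Let $[f]$ be the time average of $f$ along the periodic orbits of $X$. It is a zonal function. We set $\omega=\rho_0\,[\,|\nabla\rho_0|^2]$, which is positive on $\mc K$.

\begin{lemma}\label{l:split}
Every smooth field $F$ supported in $\mc K$ can be written as
$$
F=\frac{[F\cdot\nabla^\perp\rho_0]}{\omega}\,\rho_0\nabla^\perp\rho_0+\rho_0(\mc ZF)^\perp+\nabla p\,,
$$
where $\mc ZF$ and $p$ are smooth and supported in $\mc K$, and $\div\mc ZF=0$. The map $\mc Z$ is linear and continuous in the $C^\infty$ topology.
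\end{lemma}

\begin{proof}
Let $F_1$ be $F$ minus the first term on the right. Then $[F_1\cdot\nabla^\perp\rho_0]=0$. Integrating along the orbits, we find a unique $q$ with $Xq=F_1\cdot\nabla^\perp\rho_0$ and $[q]=0$. It is smooth and supported in $\mc K$. The field $F_1-\nabla q$ is normal to the level curves, so it equals $\zeta\nabla\rho_0$ for a smooth $\zeta$. Since $\zeta\nabla\rho_0=\nabla(\rho_0\zeta)+\rho_0(\nabla^\perp\zeta)^\perp$, we take $\mc ZF=\nabla^\perp\zeta$.
\end{proof}

\subsection{Description of the oscillations}

Choose a smooth angle $\vartheta$, with values in $\R/2\pi\mathbb Z$, such that $X\vartheta>0$ on $\mc K$. Let $K=K_0+O(h)$ be such that $K/h$ is an integer, and set
$$
\xi=K\nabla\vartheta\,,\qquad\alpha=\xi\cdot\nabla^\perp\rho_0\,,\qquad\beta=\nu|\xi|^4\,,\qquad \mu_n=\frac{in^4\alpha\beta}{i\alpha+n^3\beta}\quad(n\in\mathbb Z\setminus\{0\})\,.
$$
We require $\beta\ge\alpha$ on $\mc K$, which holds for instance if $K_0$ is large. Since $n^4-1\le n^6-n^4$, we then have
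\begin{equation}\label{eq:rates}
0<{\rm Re}\,\mu_n=\frac{n^4\alpha^2\beta}{\alpha^2+n^6\beta^2}\le{\rm Re}\,\mu_1=:\kappa\,.
\end{equation}
Moreover $\kappa\ge\kappa_0$ on $\mc K$, for a constant $\kappa_0>0$ independent of $h$.

We work with profiles $f(\tau,x,\theta)$, which are $2\pi$-periodic in $\theta$ and are evaluated at $\tau=t/h$, $\theta=K\vartheta(x)/h$. We write $\lan f\ran$ for the mean in $\theta$, and $\tilde f=f-\lan f\ran$. On profiles, $h\nabla$ acts as $\D=\xi\,\d_\theta+h\nabla_x$. We look for
\begin{equation}\label{eq:ansatz}
\rho^a=\rho_0+h^{3/2}S+h^3\sigma\,,\qquad u^a=\bar u+h^{1/2}\D^\perp\Psi+h^2z\,,\qquad\bar u=g\nabla^\perp\rho_0\,.
\end{equation}
Here $\lan S\ran=\lan\Psi\ran=0$. The unknowns $g$, $z$, $\sigma$ do not depend on $\theta$, $g$ is zonal and $\div z=0$. In particular $\div u^a=0$.

Let $\mc C$ and $\mc N$ be the profiles of the left-hand sides of the mass and momentum equations, without the pressure. We denote by $\mc R$ any polynomial without constant term in the unknowns and their derivatives, whose coefficients are smooth in $x$ uniformly in $h$. Set $J=\lan S\,\d_\theta\Psi\ran\,\xi^\perp$. Then
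\begin{equation}\label{eq:residuals}
\begin{aligned}
h^{-1/2}\,\tilde{\mc C}&=\d_\tau S+\alpha\,\d_\theta(gS-\Psi)+h\mc R\,,\\
h^{3/2}\,\D^\perp\cdot\tilde{\mc N}&=\alpha\,\d_\theta(gS-\Psi)-\beta\,\d_\theta^4\Psi+h\mc R\,,\\
h\lan\mc N\ran&=-h^{-2}\rho_0g\nabla\rho_0+\rho_0\,\d_\tau g\,\nabla^\perp\rho_0+\rho_0z^\perp+J^\perp+h\mc R_0\,,\\
h^{-2}\lan\mc C\ran&=\d_\tau\sigma+z\cdot\nabla\rho_0+\div J+h\mc R\,,
\end{aligned}
\end{equation}
where the remainders are projected on their oscillating or mean parts, and
\begin{equation}\label{eq:R0}
\mc R_0=\div(\rho_0\bar u\otimes\bar u)-\nu\Delta\bar u+\sigma\bar u^\perp-\lan S\nabla_x\Psi\ran+h\mc R\,.
\end{equation}

To check the first and last lines of \eqref{eq:residuals}, expand
$$
Q=u^a\cdot\nabla\rho^a=\bigl(\bar u+h^{1/2}\D^\perp\Psi+h^2z\bigr)\cdot\bigl(\nabla\rho_0+h^{1/2}\D S+h^3\nabla\sigma\bigr)\,.
$$
The product $\D^\perp\Psi\cdot\D S$ is of the form $h\mc R$, because $\xi^\perp\cdot\xi=0$, and its mean is $h\,\div\lan S\,\D^\perp\Psi\ran$. For the second line, the curl of the Coriolis term is $h^{-3}Q$, and the oscillating part of the curl of the viscous term is $-\nu h^{-5/2}(\D\cdot\D)^2\Psi$. The oscillating parts of $\rho^au^a$ and $\rho^au^a\otimes u^a$ are $h^{1/2}\mc R$, so they contribute $h^{-3/2}\mc R$ to the curl. The third line and \eqref{eq:R0} follow from
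$$
\lan\rho^au^a\ran=\rho_0\bar u+h^2(\rho_0z+J)+h^3\bigl(\sigma\bar u+\lan S\nabla_x^\perp\Psi\ran\bigr)+h^5\sigma z\,.
$$

The term $\rho_0g\nabla\rho_0$ is a gradient. We apply Lemma \ref{l:split} to $J^\perp+h\mc R_0$, noting that $J^\perp\cdot\nabla^\perp\rho_0=-\alpha\lan S\d_\theta\Psi\ran$. We are led to a system
\begin{equation}\label{eq:system}
\mc F(\mathbf U)=h\,\mathbf R(\mathbf U)\qquad\mbox{for}\qquad\mathbf U=(S,\Psi,g,z,\sigma)\,,
\end{equation}
in which $\mathbf R$ collects the remainders and
\begin{gather*}
\mc F_1=\d_\tau S+\alpha\,\d_\theta(gS-\Psi)\,,\qquad \mc F_2=\beta\,\d_\theta^4\Psi-\alpha\,\d_\theta(gS-\Psi)\,,\\
\mc F_3=\omega\,\d_\tau g-\bigl[\alpha\lan S\,\d_\theta\Psi\ran\bigr]\,,\qquad\mc F_4=z+\mc ZJ^\perp\,,\qquad\mc F_5=\d_\tau\sigma+z\cdot\nabla\rho_0+\div J\,.
\end{gather*}
The third component of $\mathbf R$ is zonal, and the fourth is $-\mc Z\mc R_0$.

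\subsection{The leading profile}

Fix $a,a'>0$. We set $W_0=-a\ell$ and work on an interval $0\le\tau\le\tau_*$ with $\tau_*\le a'\ell$. On the Fourier coefficients in $\theta$, the equations $\mc F_1=\mc F_2=0$ read
\begin{equation}\label{eq:modes}
\Psi_n=\frac{in\alpha}{in\alpha+n^4\beta}\,gS_n\,,\qquad\d_\tau S_n=-g\mu_nS_n\,.
\end{equation}
By \eqref{eq:rates}, all modes grow where $g<0$, and the first one grows fastest. Moreover $\mc F_1=0$ gives $\alpha\lan S\d_\theta\Psi\ran=\frac12\d_\tau\lan S^2\ran$. So $\mc F_3=0$ means that $\omega g-\frac12[\lan S^2\ran]$ is conserved.

For $w\in\R$, let $\mc M(w)=\chi^2\,[e^{2\kappa w}]/\omega$; this is a zonal function of $x$. On each level curve, define $W$ and $g^0$ by
\begin{equation}\label{eq:W}
\d_\tau W=-g^0\,,\qquad g^0=g_0+\mc M(W)-\mc M(W_0)\,,\qquad W(0)=W_0\,,
\end{equation}
and set
$$
S^0=2\chi\,{\rm Re}\bigl(e^{\mu_1W+i\theta}\bigr)\,.
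$$
Define $\Psi^0$ by \eqref{eq:modes}, $z^0$ by $\mc F_4=0$, and $\sigma^0$ by $\mc F_5=0$ and $\sigma^0(0)=0$. Then $\mc F(\mathbf U^0)=0$.

We have $\d_\tau g^0=-\mc M'(W)g^0$ with $\mc M'\ge0$. Thus $g^0$ keeps its sign, $|g^0|$ is non-increasing and $W$ is monotone in $\tau$. There are two cases.
\begin{itemize}
\item Where $g_0\ge0$, we have $W\le W_0$, and so $|g^0-g_0|\le\mc M(W_0)\le Ch^{2\kappa_0a}$.
\item Where $g_0<0$, we have $\chi=1$ and $\mc M(W)\le|g_0|+\mc M(W_0)$, and so $W\le C$. Hence $\tau|g^0(\tau)|\le\int_0^\tau|g^0|=W-W_0\le a\ell+C$.
\end{itemize}
In both cases
\begin{equation}\label{eq:saturation}
W\le C\,,\qquad|g^0|\le|g_0|\,,\qquad|g^0(\tau)-g_0^+|\le\frac{a\ell+C}{\tau}+Ch^{2\kappa_0a}\,.
\end{equation}

The size of the oscillations is measured by the weight
$$
b(\tau,x)=\exp\bigl(\kappa\max(W,W_0)\bigr)\le C\qquad(x\in\mc K)\,.
$$
Since $W$ is monotone, \eqref{eq:rates} gives
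\begin{equation}\label{eq:propagator}
\bigl|e^{\mu_n(W(\tau)-W(\tau'))}\bigr|\le b(\tau)/b(\tau')\qquad\mbox{for }\tau'\le\tau\,,\ n\neq0\,.
\end{equation}

\subsection{The correctors}\label{ss:corr}

Consider families, indexed by $h$, of smooth functions supported in $\mc K$. A family is \emph{slow} if it does not depend on $\theta$ and each of its derivatives in $(\tau,x)$, of order zero or more, is $O(\ell^C)$ for some $C$. It is \emph{oscillating} if it is a real trigonometric polynomial in $\theta$, of bounded degree and zero mean, and each such derivative is pointwise $O(\ell^Cb)$.

Let $\mc X$ be the set of $5$-tuples whose first two components are oscillating and whose last three are slow, the third being zonal and the fourth divergence-free. Since $b\le C$, a product of two oscillating families is the sum of a slow one and an oscillating one. Hence $\mc F$ and $\mathbf R$ are polynomial maps from $\mc X$ to $\mc X$.

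We shall use the following remark:
\begin{equation}\label{eq:ode}
\mbox{if }\ \d_\tau f+qf=F,\ \ f(0)=0,\ \mbox{ with $q$, $F$ slow and }q\ge0,\ \mbox{ then $f$ is slow.}
\end{equation}
Indeed $|f|\le\tau_*\sup|F|$, and one differentiates the equation and argues by induction. The same induction applies to \eqref{eq:W}, because $\mc M'\ge0$ and all derivatives of $\mc M$ in $(x,w)$ are bounded for $w\le C$. So $W-W_0$ is slow, and $\mathbf U^0\in\mc X$.

\begin{lemma}\label{l:lin}
For every $F\in\mc X$, the linearized system $\mc F'(\mathbf U^0)\dot{\mathbf U}=F$ has a solution $\dot{\mathbf U}\in\mc X$ with $\dot S=\dot g=\dot\sigma=0$ at $\tau=0$.
\end{lemma}

\begin{proof}
The second equation gives
$$
\dot\Psi_n=\frac{in\alpha(g^0\dot S_n+\dot gS^0_n)+F_{2,n}}{in\alpha+n^4\beta}\,.
$$
The first then becomes $\d_\tau\dot S_n+\mu_n(g^0\dot S_n+\dot gS^0_n)=\hat F_n$, with $\hat F$ known and oscillating. Put $\dot W=-\int_0^\tau\dot g$. The solution is
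$$
\dot S_n=\mu_nS_n^0\,\dot W+\hat S_n\,,\qquad\hat S_n(\tau)=\int_0^\tau e^{\mu_n(W(\tau)-W(\tau'))}\hat F_n(\tau')\,d\tau'\,.
$$
Derivatives of the exponential cost only powers of $\ell$, so \eqref{eq:propagator} shows that $\hat S$ is oscillating.

It remains to find $\dot W$. The first equation and $\mc F_1(\mathbf U^0)=0$ give
$$
\d_\tau\lan S^0\dot S\ran=\alpha\lan\dot S\,\d_\theta\Psi^0+S^0\d_\theta\dot\Psi\ran+\lan S^0F_1\ran\,.
$$
So the third equation is equivalent to $\omega\dot g=[\lan S^0\dot S\ran]+\int_0^\tau(F_3-[\lan S^0F_1\ran])$. Inserting the formula for $\dot S$, we obtain
$$
\d_\tau\dot W+\mc M'(W)\,\dot W=-\frac1\omega\Bigl([\lan S^0\hat S\ran]+\int_0^\tau\bigl(F_3-[\lan S^0F_1\ran]\bigr)\Bigr)\,,\qquad\dot W(0)=0\,.
$$
By \eqref{eq:ode}, the solution $\dot W$ is slow, and it is zonal. This determines $\dot g$, $\dot S$ and $\dot\Psi$ in the required classes. The fourth equation then gives $\dot z$, and the fifth gives $\dot\sigma$ by integration in $\tau$.
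\end{proof}

\begin{prop}\label{p:approx}
For every $N\ge4$ there is $\mathbf U\in\mathbf U^0+h\mc X$ such that, for small $h$, \eqref{eq:ansatz} is an approximate solution of order $N$ on $[0,h\tau_*]$. It satisfies \eqref{eq:hyp2} and
\begin{gather*}
|\bar u|\le|u_0|+o(1)\,,\qquad u^a=g^0\nabla^\perp\rho_0+O(h^{1/2})\,,\\
|u^a-\bar u|+|\nabla\rho^a-\nabla\rho_0|\le h^{1/2}B(\tau)\,,\qquad B(\tau)=C\sup_{\mc K}b(\tau,\cdot)+h^{1/2}\,,
\end{gather*}
with $C$ independent of $N$. Initially $\rho^a(0)=\rho_0+h^{3/2}S^0(0)$, $g(0)=g_0$, and
\begin{equation}\label{eq:z0}
z(0)=-\mc Z(J^\perp+h\mc R_0)(0)+O(h^2)\qquad\mbox{in }C^\infty\,.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\mathbf U\in\mathbf U^0+h\mc X$ satisfies $\mc F(\mathbf U)-h\mathbf R(\mathbf U)=h^jF$ with $F\in\mc X$ and $j\ge1$. This holds for $\mathbf U^0$ with $j=1$. Take $\dot{\mathbf U}$ from Lemma \ref{l:lin}. Then $\mathbf U-h^j\dot{\mathbf U}$ has the same property with $j+1$ in place of $j$. We stop at $j=N+3$.

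By \eqref{eq:residuals}, the mass residual is then $O(h^{N+1/4})$, and so is $\lan\mc N\ran$ up to a gradient. The field obtained by evaluating $\tilde{\mc N}$ is supported in $\mc K$, and its curl is $O(h^{N+1/4})$. On $\R^2$ this curl has compact support and zero integral, so its $\dot H^{-1}$ norm obeys the same bound. On $\T^2$ we note in addition that the mean of the field is $O(h^\infty)$, by non-stationary phase. In both cases the field is a gradient up to $O(h^{N+1/4})$ in $L^2$.

The stated bounds follow from \eqref{eq:ansatz} and \eqref{eq:saturation}, since $S^0$, $\Psi^0$ and their $\theta$-derivatives are $O(b)$, and all corrections carry a factor $h$. Relation \eqref{eq:z0} is the fourth equation of \eqref{eq:system}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{t:adjust}]
Assume first that $g_0\in C_c^\infty(\mc A)$. Fix an integer $M\ge4$, and take
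$$
a=M/\kappa_0\,,\qquad\tau_*=2Ma\ell\,,\qquad t_\veps=h\tau_*/2\,.
$$
As initial datum we use $(\rho^a,u^a)(0)$, from Proposition \ref{p:approx}. Proposition \ref{p:stab} applies with $\gamma$, $\lambda$ and $C_0$ independent of $N$. Its exponential factor is at most $h^{-C_M}$, with $C_M$ independent of $N$. We choose $N$ with $2N-6>C_M$. Then, uniformly over all weak solutions,
$$
\|u_\veps-u^a\|_{L^\infty(0,2t_\veps;L^2)}+\|\nabla(u_\veps-u^a)\|_{L^2(0,2t_\veps;L^2)}\to0\,.
$$
By \eqref{eq:saturation}, $|g^0-g_0^+|\le2/M$ for $t\in[t_\veps,2t_\veps]$ and small $h$. So (a) holds up to an error $C/M+o(1)$, where $C$ depends only on $\rho_0$ and $\|u_0\|$. The same is true of (b), by \eqref{eq:energy-a} and the identity $|u_0|^2-|u_0^+|^2=|u_0-u_0^+|^2$.

We next estimate the data. Since $b(0)\le h^M$, we have $\|\rho^a(0)-\rho_0\|_{H^j}\le h^{M-j}$ for $j\le M$ and small $h$. By \eqref{eq:z0} and \eqref{eq:R0},
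$$
u^a(0)=u_0+\veps\,\mc Z\bigl(\nu\Delta u_0-\div(\rho_0u_0\otimes u_0)\bigr)+o(\veps)\qquad\mbox{in }H^{M-3}\,.
$$
Also $t_\veps\le\veps^{1/3}|\log\veps|^2$ for small $\veps$. Letting $M=M(\veps)\to\infty$ slowly enough, we obtain (a), (b) and the bounds on the data.

For a general $u_0\in\G_{\mc A}$, at stage $M$ we replace $g_0$ by a zonal $g_0^M\in C_c^\infty(\mc A)$ with $\|(g_0^M-g_0)\nabla\rho_0\|\le1/M$. Since $g\mapsto g^+$ is a contraction, the same diagonal argument applies. Finally, (c) follows from (b) and \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
By Proposition \ref{p:sqrt} and (c), every weak limit point satisfies $\|\sqrt{\rho_0}\,u(t)\|\le\|\sqrt{\rho_0}\,u_0^+\|$ for almost every $t$. Suppose that it solves \eqref{eq:L}. Letting $t\to0$ gives
$$
\int\rho_0u_0\cdot\psi\le\|\sqrt{\rho_0}\,u_0^+\|\,\|\sqrt{\rho_0}\,\psi\|\qquad\forall\,\psi\in\G\cap H^1\,.
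$$
We can let $\psi\to u_0$ in $L^2$, and we get $u_0^+=u_0$. The second assertion is contained in (c).
\end{proof}

\subsection{Data independent of the Rossby number}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
The idea is to include the perturbation in the reference density and to use Baire's theorem. The velocity must then be exactly geostrophic for the perturbed density, which creates an initial error. We can afford this error because the growth rate of our mode is more than half the rate in Proposition \ref{p:stab}.

\emph{Step 1: a ball of data.} Choose a smooth positive Morse function $\rho_*$ on $\T^2$ such that $|\nabla\rho_*|\le\nu$ everywhere and $\rho_*=c_0+\nu(|x|-1)$ for $1/2\le|x|\le3/2$. For small $d>0$, let $\mc O=\{\,||x|-1|<d\,\}$. Take a smooth function $G$ with $-1/\nu\le G\le0$, supported in $\{|c-c_0|\le\nu d/4\}$ and equal to $-1/\nu$ on $\{|c-c_0|\le\nu d/8\}$.

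Let $\mc B$ be the open ball of radius $d'\ll\nu d$ in the closure of $C_c^\infty(\mc O)$ in $C^2$. To $\phi\in\mc B$ we associate
$$
\rho_0=\rho_*+\phi\,,\qquad u_0={\bf 1}_{\mc O}\,G(\rho_0)\nabla^\perp\rho_0\,.
$$
Then $\rho_0$ is a Morse function and $u_0\in\G\cap C^1$. The map $\phi\mapsto u_0$ is Lipschitz from $C^1$ to $L^2$. The kinetic energy contained in the set $\{x\in\mc O:G(\rho_0)=-1/\nu\}$ is at least $2c_*$, for a constant $c_*>0$ independent of $\phi$.

Let $\mc B_j$ be the interior of the set of those $\phi\in\mc B$ for which there is $\veps_j<1/j$ such that all weak solutions satisfy \eqref{eq:loss}. We claim that $\mc B_j$ is dense in $\mc B$.

\emph{Step 2: the approximate solution.} Fix $\phi\in\mc B\cap C_c^\infty(\mc O)$. We apply the preceding construction with $\mc K=\{x\in\mc O:|\rho_0-c_0|\le\nu d/2\}$, with $\vartheta$ the polar angle, and with $K_0=2^{1/6}$. For $\phi=0$, $|x|=1$ and $K=K_0$, we have
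$$
\alpha=2^{1/6}\nu\,,\qquad\beta=2^{2/3}\nu\,,\qquad\kappa=2^{2/3}\nu/3>0.529\,\nu\,.
$$
So we can fix $d$ and $d'$, independently of $\phi$, such that for small $h$
$$
\beta\ge\alpha>0\ \mbox{ and }\ \kappa\ge0.52\,\nu\ \mbox{ on }\mc K\,,\qquad|u_0|\le1.003\,,\qquad|\nabla\rho_0|\le1.003\,\nu\,.
$$
We take $a=1/\nu$, $\tau_*=\ell+\sqrt\ell$ and $N=5$. Since $W\le(\tau-\ell)/\nu$ and $W\le C$,
$$
b(0)\le h^{0.52}\,,\qquad b(\tau)\le C\min\bigl(1,e^{0.52(\tau-\ell)}\bigr)\,,\qquad\int_0^{\tau_*}B\le C\sqrt\ell\,.
$$

Consider a level curve on which $g_0=-1/\nu$, and let $\eta=|g^0(\tau_*)|>0$. By \eqref{eq:W} we have $1\le\nu|g^0|+\nu\mc M(W)$, and $\d_\tau W=|g^0|\ge\eta$. Integration in $\tau$ gives
$$
\tau_*\le\nu\bigl(W(\tau_*)-W_0\bigr)+\frac\nu\eta\int_{-\infty}^{W(\tau_*)}\mc M(w)\,dw\le\ell+C+\frac C\eta\,.
$$
Hence $\eta\le C/\sqrt\ell$. On the other curves $|g^0|\le|g_0|$. By \eqref{eq:energy-a},
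\begin{equation}\label{eq:loss-a}
\nu\int_0^{h\tau_*}\|\nabla u^a\|^2\,dt\ge2c_*-o(1)\,.
\end{equation}

\emph{Step 3: density of $\mc B_j$.} Set $\phi_h=\rho^a(0)-\rho_*=\phi+h^{3/2}S^0(0)$. Then
$$
\|\phi_h-\phi\|_{C^2}\le Ch^{0.02}\,,\qquad\|\phi_h-\phi\|_{C^1}+\|u^a(0)-u_0\|\le Ch^{1.02}\,.
$$
Let $\phi'\in\mc B$ satisfy $\|\phi'-\phi_h\|_{C^2}<h^6$, and compare $(\rho^a,u^a)$ with any weak solution issued from the datum associated with $\phi'$. We have $\|r(0)\|\le h^5$ and $\|v(0)\|\le Ch^{1.02}$. Proposition \ref{p:stab}, with $\gamma=1.004$ and $\lambda=1.01$, gives
$$
\int_0^{h\tau_*}\|\nabla v\|^2\,dt\le Ch^{2.04}\,h^{-2.02}\,e^{C\sqrt\ell}\to0\,.
$$
With \eqref{eq:loss-a}, this shows that $\phi_h\in\mc B_j$ for small $h$. Since $\phi_h\to\phi$ in $C^2$, the claim follows.

By Baire's theorem, $\bigcap_j\mc B_j$ is dense in $\mc B$. For $\phi$ in this set, \eqref{eq:energy} and Proposition \ref{p:sqrt} show that every weak limit point of $(u_{\veps_j})$ satisfies $\|\sqrt{\rho_0}\,u(t)\|^2\le\|\sqrt{\rho_0}\,u_0\|^2-2c_*$ for almost every $t$. This contradicts \eqref{eq:L} with $\psi=u_0$ and $t\to0$.
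\end{proof}

\section{The limit equation for parallel flows}\label{s:stefan}

We now prove Theorem \ref{t:stefan}. The notations of Section \ref{s:singular} are no longer in force. We write $\lan\cdot\ran$ for the mean in $x_1$ and $(e^1,e^2)$ for the canonical basis. For an integer $k$, we set $\delta=1/k$ and $\Lambda=\delta^2/\veps$.

We first let $\veps\to0$ with $\Lambda\ge1$ bounded. This leads to the system
\begin{equation}\label{eq:reduced}
\begin{cases}
\rho_0\,\d_tU-\nu\,\d_y^2U=-F\,,\qquad\d_tm=\rho_0'F\,,\qquad\d_tw=U\,,\\[1ex]
F=\Lambda\kappa\,m\,U\,,\qquad\kappa=\dfrac{2}{\nu\,(1+(\d_yw)^2)^2}\,,\qquad(U,m,w)_{|t=0}=(U_0,\Lambda^{-2},0)\,.
\end{cases}
\end{equation}
It has a global smooth solution, with $U$ odd and $m>0$ (Lemma \ref{l:reduced}). We then let $\Lambda\to\infty$.

\subsection{Homogenization}

\begin{prop}\label{p:homog}
Let $(\rho,u)$ be a symmetric weak solution with the data \eqref{eq:seed} for the parameters $k$ and $\Lambda$, and let $U$ be given by \eqref{eq:reduced}. Then $\|u-Ue^1\|_{L^\infty(0,T;L^2)}\le C\delta$, where $C$ depends on $T$ and on an upper bound for $\Lambda$.
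\end{prop}

\begin{proof}
\emph{Step 1: preliminary bounds.} By incompressibility and oddness, $\lan u_2\ran=0$. Any function which is $2\pi\delta$-periodic in $x_1$ satisfies
\begin{equation}\label{eq:poincare}
\|f-\lan f\ran\|\le\delta\,\|\nabla f\|\,.
\end{equation}
Average the first component of the momentum equation, and integrate in time:
$$
\d_y\int_0^t\bigl(\nu\,\d_y\lan u_1\ran-\lan\rho u_1u_2\ran\bigr)=\lan\rho u_1\ran\Big|_0^t-\frac1\veps\int_0^t\lan(\rho-\rho_0)u_2\ran\,.
$$
The right-hand side is bounded in $L^1_y$, by Proposition \ref{p:sqrt} and \eqref{eq:poincare}. By the trace inequality, $\int_0^t\lan\rho u_1u_2\ran$ is bounded in $L^\infty_y$. Since $\d_y\int_0^t\lan u_1\ran$ has zero mean in $y$, it is bounded in $L^\infty$ as well.

\emph{Step 2: the approximate solution.} A small error in the mean flow produces a large phase shift, so we transport the phase by the true mean flow. Let $\mc J$ be a mollifier in $y$ at scale $\delta$, and set
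$$
\zeta=\mc J\int_0^t(\lan u_1\ran-U)\,,\quad\theta=\frac{x_1-w-\zeta}\delta\,,\quad\xi=(1,-\d_yw)\,,\quad a=2\sqrt{\frac m\Lambda}\,,\quad\psi=-\frac{\Lambda aU}{\nu|\xi|^4}\,.
$$
System \eqref{eq:reduced} becomes
\begin{equation}\label{eq:relations}
\d_ta=-\rho_0'\psi\,,\qquad\rho_0\d_tU-\nu\d_y^2U=\tfrac12\Lambda a\psi\,.
\end{equation}
Define
$$
\rho^a=\rho_0+\delta a\cos\theta\,,\qquad u^a=Ue^1+\delta^2\nabla^\perp(\psi\sin\theta)\,,
$$
and set $r=(\rho-\rho^a)/\delta$, $v=u-u^a$ and $\eta(t)=\delta+\int_0^t\|\nabla v\|$. Then $r(0)=0$, $\|v(0)\|\le C\delta$ and $\lan v\ran=(\lan u_1\ran-U)e^1$.

We write $\mc O(\eta)$ for a function whose $L^\infty$ norm is at most $C$ and whose $L^2$ norm is at most $C\eta$. By Step 1, $(\delta\d_y)^j\d_y\zeta=\mc O(\eta)$ for each $j\ge0$. In particular $\delta\nabla\theta=\xi+\mc O(\eta)$, and $\|v\|\le C$.

\emph{Step 3: the density.} Since $\nabla^\perp\theta\cdot\nabla\theta=0$,
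$$
\delta D_t\theta=(1-\mc J)\lan v_1\ran+\bigl(v-\lan v\ran+\delta^2\sin\theta\,\nabla^\perp\psi\bigr)\cdot\delta\nabla\theta\,.
$$
So $\|D_t\theta\|\le C(\delta+\|\nabla v\|)$. We have $u_2=\delta\psi\cos\theta+v_2$, and \eqref{eq:relations} gives
$$
D_tr=-\delta^{-1}\rho_0'v_2-u_2\,\d_ya\,\cos\theta+a\sin\theta\,D_t\theta\,.
$$
By \eqref{eq:poincare}, $\|D_tr\|\le C(\delta+\|\nabla v\|)$. Hence $\|r\|\le C\eta$.

\emph{Step 4: the velocity.} We expand the three terms of $f=\rho D_tu^a+\veps^{-1}\rho(u^a)^\perp-\nu\Delta u^a$. For the first, we use the bound on $D_t\theta$ and the identity $D_t\d_y\zeta=\mc J\d_y\lan v_1\ran+u_2\d_y^2\zeta$. They give
$$
\|\rho D_tu^a-\rho_0\d_tU\,e^1\|\le C\delta(1+\|\nabla v\|)\,.
$$
The other two terms are
\begin{align*}
\veps^{-1}\rho(u^a)^\perp&=\veps^{-1}\rho_0Ue^2-\nabla(\Lambda\rho_0\psi\sin\theta)+\Lambda\rho_0'\psi\sin\theta\,e^2\\
&\qquad+\Lambda(a\cos\theta+r)\bigl(\delta^{-1}Ue^2-\psi\,\xi\cos\theta+\mc O(\eta)\bigr)\,,\\
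-\nu\Delta u^a&=-\nu\,\d_y^2U\,e^1+\delta^{-1}\bigl(\nu|\xi|^2\psi\,\xi^\perp\cos\theta+\mc O(\eta)\bigr)\,,
\end{align*}
where the last remainder has zero mean in $x_1$.

The field $\rho_0Ue^2$ is a gradient, because $U$ is odd. By the choice of $\psi$, the vector $\Lambda aUe^2+\nu|\xi|^2\psi\xi^\perp$ is orthogonal to $\xi^\perp$, so it equals $p\,\xi$ for a smooth $p(t,y)$. Moreover $\delta^{-1}p\,\xi\cos\theta=\nabla(p\sin\theta)+\delta^{-1}\mc O(\eta)$, with a remainder of zero mean. Finally, the mean of the first component of $-\Lambda a\psi\,\xi\cos^2\theta$ cancels $\rho_0\d_tU-\nu\d_y^2U$, by \eqref{eq:relations}. Thus, up to a gradient,
$$
f=f'+\delta^{-1}f''\,,\qquad\|f'\|\le C(\eta+\delta\|\nabla v\|)\,,\qquad\|f''\|\le C\eta\,,\qquad\lan f''_1\ran=0\,.
$$
Since $\lan v_2\ran=0$, the field $f''$ is orthogonal to $\lan v\ran$. So \eqref{eq:rel} and \eqref{eq:poincare} give
$$
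\frac12\frac d{dt}\|\sqrt\rho\,v\|^2+\nu\|\nabla v\|^2\le C\eta\,(\|v\|+\|\nabla v\|)\,.
$$
As $\frac{d}{dt}\eta^2=2\eta\|\nabla v\|$, Gronwall's lemma yields $\|v\|^2+\eta^2\le C\delta^2$.
\end{proof}

\subsection{The Stefan problem}

\begin{prop}\label{p:stefan}
Problem \eqref{eq:VI} has a unique solution $U$. As $\Lambda\to\infty$, the solutions $U_\Lambda$ of \eqref{eq:reduced} converge to $U$ in $L^2(\,]0,T[\,\times I)$ for every $T$.
\end{prop}

\begin{proof}
Given two solutions, use each one as a test function for the other. This gives
$$
\int_0^T\!\!\int_I\rho_0|U_1-U_2|^2+\frac\nu2\|\d_y(w_1-w_2)(T)\|^2\le0\,,
$$
which proves uniqueness.

\emph{Step 1: uniform bounds.} The function $U_\Lambda$ vanishes on $\d I$, and $F$ has the sign of $U_\Lambda$. Multiplying the first equation of \eqref{eq:reduced} by $U_\Lambda$ and by its sign, we find
$$
\sup_t\|U_\Lambda\|^2+\iint\bigl(|\d_yU_\Lambda|^2+\Lambda\kappa mU_\Lambda^2+|F|\bigr)\le C\,.
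$$
So $n=\int_0^tF=(m-\Lambda^{-2})/\rho_0'$ is bounded in $L^\infty_tL^1(I)$, and so is $m$. Furthermore
\begin{equation}\label{eq:integrated}
\rho_0(U_\Lambda-U_0)-\nu\,\d_y^2w=-n\,.
\end{equation}
Thus $\d_y^2w$ is bounded in $L^\infty_tL^1$. As $w$ vanishes on $\d I$, $\d_yw$ is bounded, and $0<c\le\kappa\le2/\nu$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:compl}
\int_0^T\!\!\int_Im\,|U_\Lambda|\le C\Lambda^{-1/2}\,.
\end{equation}
Finally, $\d_tU_\Lambda$ is bounded in $L^1_tH^{-1}$. By the Aubin-Lions lemma \cite[Corollary 4]{Si}, a subsequence converges to some $U$, strongly in $L^2_{t,y}$ and weakly in $L^2_tH^1_0$.

\emph{Step 2: the sign of $U$.} The equation for $m$ gives
$$
\int_0^t\kappa\,U_\Lambda=\frac{\log(\Lambda^2m)}{\Lambda\rho_0'}\le\frac{2\log\Lambda+m}{\Lambda\rho_0'}\,.
$$
The right-hand side tends to $0$ in $L^1_{loc}(I)$. By the bounds on $\kappa$, it follows that $\int_0^tU^+\le C\int_0^tU^-$ almost everywhere in $I$.

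Let $\mc H_t$ be the Dirichlet semigroup of $\rho_0\d_t-\nu\d_y^2$ on $I$. Both $U_\Lambda^+$ and $U_\Lambda^-$ are subsolutions of this operator. Hence $U^\pm\le\mc H_tU_0^\pm$, and $\int_I\rho_0U^+$ is non-increasing outside a null set of times. Therefore
$$
\frac1t\int_0^tU^+\le\min\Bigl(\frac1t\int_0^t\mc H_sU_0^+\,ds\,,\ \frac Ct\int_0^t\mc H_sU_0^-\,ds\Bigr)\,.
$$
As $t\to0$, the right-hand side tends in $L^2(I)$ to $\min(U_0^+,CU_0^-)=0$. By monotonicity, $U^+=0$.

\emph{Step 3: the inequality.} Let $V\le0$ belong to $L^2_tH^1_0$. By \eqref{eq:integrated}, the left-hand side of \eqref{eq:VI}, written for $U_\Lambda$, equals $\iint n(U_\Lambda-V)$.

Within distance $d$ of $\d I$, we have $|U_\Lambda-V|\le\sqrt d\,\|\d_y(U_\Lambda-V)\|$. So this region contributes $O(\sqrt d)$, uniformly in $\Lambda$. On the rest of $I$, we have $-C_d\Lambda^{-2}\le n\le C_d\,m$. By \eqref{eq:compl} and the sign of $V$, the lower limit of this contribution is non-negative. Letting $d\to0$, we get $\liminf\iint n(U_\Lambda-V)\ge0$.

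The quadratic part of \eqref{eq:VI} is $-\iint\rho_0U^2-\frac\nu2\|\d_yw(T)\|^2$, which is weakly upper semicontinuous. Hence $U$ solves \eqref{eq:VI}. By uniqueness, the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stefan}]
For each $j\ge1$ and all small $\veps$, there is an integer $k\ge j$ with $j\le1/(\veps k^2)\le2j$. For small $\veps$, the error in Proposition \ref{p:homog} on $[0,j]$ is then at most $1/j$. We let $j=j(\veps)\to\infty$ slowly enough, and apply Proposition \ref{p:stefan}.
\end{proof}

\subsection{Final remarks}

\begin{itemize}
\item Extended independently of $x_3$, our solutions solve the three-dimensional system with Coriolis force $\veps^{-1}e^3\times\rho u$ in the slab $\Omega\times\,]0,1[$, with complete slip boundary conditions. So the phenomena of Theorems \ref{t:adjust}, \ref{t:fixed} and \ref{t:stefan} occur there too.
\item Our results do not contradict \eqref{eq:FG}. The momentum lost by the current is transferred to $\sigma$, which changes by an amount of order one across the initial layer. They explain why \eqref{eq:FG} cannot be closed in general.
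\item Three questions are left open. We do not know whether Theorem \ref{t:fixed} holds with a $C^\infty$ datum. When $g_0$ changes sign, we do not identify the limit of the solutions of Theorem \ref{t:adjust} after the initial layer. Lastly, Theorem \ref{t:stable} does not cover ill-prepared data.
\end{itemize}

\appendix
\section{Appendix}

\begin{lemma}\label{l:reduced}
Under \eqref{eq:parallel}, system \eqref{eq:reduced} has a unique global smooth $2\pi$-periodic solution. The functions $U$ and $w$ are odd, and $m$ is even and positive. All derivatives of $U$, $w$ and $\log m$ are bounded when $t$ and $\Lambda\ge1$ remain bounded.
\end{lemma}

\begin{proof}
We have $w=\int_0^tU$ and $m=\Lambda^{-2}\exp(\Lambda\rho_0'\int_0^t\kappa U)$. So $F(t)$ depends only on the past of $U$, and the map $U\mapsto F$ is locally Lipschitz from $C_tC^1_y$ to $C_tC^0_y$. The semigroup of $\rho_0\d_t-\nu\d_y^2$ maps $C^0$ to $C^1$ with norm $O(t^{-1/2})$ for small $t$. A fixed point argument gives a unique local solution, and uniqueness gives the parities.

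The maximum principle yields $|U|\le\|U_0\|_{L^\infty}$. Since $\kappa\le2/\nu$, both $\log m$ and $F$ are bounded on bounded time intervals. Then $U$ is bounded in $C^{3/2}_y$, and the solution is global. Finally, let $s>1$ be a non-integer. If $U\in L^\infty_tC^s_y$, then $F\in L^\infty_tC^{s-1}_y$, and so $U\in L^\infty_tC^{s'}_y$ for all $s'<s+1$. Iteration gives the bounds on the space derivatives, and the equations give those on the time derivatives.
\end{proof}

\end{document}
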